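\documentclass[11pt]{article}

\title{Zeta functions of Liouville domains without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Hutchings proved that the zeta function of a nondegenerate, or more generally dynamically tame, Liouville domain depends only on the exact symplectomorphism type of its interior. His proof uses filtered equivariant symplectic homology. We give a short proof in which no homology theory is constructed. The Reeb orbits of the two domains appear at the two ends of one compact space of solutions to Floer's equation on a torus, and Stokes' theorem shows that their weighted counts agree.
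\end{abstract}

\tableofcontents


\section{Introduction}

\subsection{A motivating question}

In \cite{zeta}, Hutchings packages the Reeb orbits on the boundary of a Liouville domain into a zeta function, and proves that the interior of the domain determines it. The proof rests on filtered positive $S^1$-equivariant symplectic homology, its transfer morphisms, and a spectral sequence relating it to Reeb orbits \cite{gutt,gh,gu}. These are then organized into persistence modules and inverse limits. At the end, all that is kept is an Euler characteristic.

\begin{question}
Can one prove that this number is invariant without constructing the homology?
\end{question}

We show that one can, by a single cobordism argument. All of the analysis takes place on a closed torus. There are no broken trajectories, gluing theorems, coherent orientations, or generic almost complex structures, and there is no Borel construction or transfer morphism.

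\subsection{The nondegenerate case}

Let $(X,\lambda)$ be a {\bf Liouville domain\/}. Thus $X$ is compact and connected, $\omega=d\lambda$ is symplectic, and the vector field dual to $\lambda$ points outward along $\partial X$. The contact form $\alpha=\lambda|_{\partial X}$ has a kernel $\xi$ and a Reeb vector field $R$. We take Reeb orbits up to time shift and allow multiple covers. For a Reeb orbit $\gamma$, write $\A(\gamma)$ for its period and $P_\gamma$ for its linearized return map on $\xi$. Write $\gamma=\overline{\gamma}^{\,d(\gamma)}$ with $\overline{\gamma}$ simple. The set of periods $\Spec(X)$ is closed, is bounded away from $0$, and has measure zero.

We call $X$ {\bf nondegenerate\/} if $\det(1-P_\gamma)\neq0$ for all $\gamma$. Then the sign of this determinant is denoted by $(-1)^{\epsilon(\gamma)}$, and the {\bf zeta function\/} is the formal series
\begin{equation}
\label{eqn:zeta}
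\zeta(X)=\exp\sum_\gamma\frac{(-1)^{\epsilon(\gamma)}}{d(\gamma)}\,t^{\A(\gamma)}.
\end{equation}
Two Liouville domains $(X,\lambda)$ and $(X',\lambda')$ have {\bf exact symplectomorphic interiors\/} if there is a diffeomorphism $\phi:\op{int}(X)\to\op{int}(X')$ such that $\phi^*\lambda'-\lambda$ is exact.

\begin{theorem}[{\cite[Thm.\ 1.13]{zeta}}]
\label{thm:nondegenerate}
(proved in \S\ref{sec:invariance})
Nondegenerate Liouville domains with exact symplectomorphic interiors have the same zeta function.
\end{theorem}

\subsection{The dynamically tame case}

If $X$ is nondegenerate, give a Reeb orbit $\gamma=\overline{\gamma}^{\,d}$ the {\bf weight\/}
\begin{equation}
\label{eqn:weight}
w(\gamma)=\frac1d\sum_{j=1}^d(-1)^{\epsilon(\overline{\gamma}^{\,\gcd(j,d)})},
\end{equation}
and for $T>0$ put
\[
N(X,T)=\sum_{\A(\gamma)<T}w(\gamma).
\]
This is the usual signed count of good orbits (Lemma~\ref{lem:weights}), written in the form in which it will arise.

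For an arbitrary $X$, the backward Liouville flow embeds $(0,1]\times\partial X$ in $X$ so that $\lambda=r\alpha$, where $r$ is the first coordinate. Set $r=0$ on the rest of $X$. A smooth function $g:\partial X\to(0,1]$ determines a Liouville domain $X_g=\{r\le g\}$ whose boundary has the contact form $g\alpha$. This domain is nondegenerate for a $C^\infty$-dense set of $g$. By Arzel\`a--Ascoli, a compact interval which misses $\Spec(X)$ also misses $\Spec(X_g)$ when $g$ is close to $1$. The statement that we actually prove is the following.

\begin{theorem}
\label{thm:count}
(proved in \S\ref{sec:invariance})
Let $X$ and $X'$ be any Liouville domains with exact symplectomorphic interiors, and let $T>0$ lie outside $\Spec(X)\cup\Spec(X')$. Then
\[
N(X_g,T)=N(X'_{g'},T)
\]
whenever $X_g$ and $X'_{g'}$ are nondegenerate and $g,g'$ are sufficiently $C^\infty$-close to $1$.
\end{theorem}

The case $X'=X$ allows us to define $N(X,T)=N(X_g,T)$, for $g$ as in the theorem, for every Liouville domain $X$ and every $T\notin\Spec(X)$.

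\begin{definition}
\label{def:tame}
The domain $X$ is {\bf dynamically tame\/} if there is a set $S\subset(0,\infty)$, with finitely many points in each bounded interval, such that $N(X,T_1)=N(X,T_2)$ whenever both are defined and $[T_1,T_2]$ misses $S$. In this case let $\nu(T)=N(X,T+)-N(X,T-)$ be the jump at $T$, and define
\begin{equation}
\label{eqn:zetatame}
\zeta(X)=\prod_{T>0}\Psi(t^T)^{\nu(T)},\qquad\mbox{where}\quad
\Psi(z)=\prod_{m\ge1}(1-z^m)^{-\mu(m)}
\end{equation}
and $\mu$ is the M\"obius function.
\end{definition}

\begin{theorem}[{\cite[Thm.\ 1.16]{zeta}}]
\label{thm:tame}
(proved in \S\ref{sec:invariance})
Dynamically tame Liouville domains with exact symplectomorphic interiors have the same zeta function.
\end{theorem}

Definition~\ref{def:tame} is Hutchings's, except that in place of $N(X,e^L)$ he uses the Euler characteristic $\chi^L(X)$ of an inverse limit of equivariant symplectic homologies. These numbers are equal (Proposition~\ref{prop:comparison}), so Theorem~\ref{thm:tame} is exactly his theorem. Symplectic homology enters this paper only in that translation.

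\subsection{The method and its sources}

We consider solutions of Floer's equation which close up after a twist, for a loop of autonomous Hamiltonians. For a constant loop these are just periodic orbits, and their count is $N$. The count does not change under a homotopy of loops, provided that wherever a loop fails to be increasing, its action spectrum avoids the ends of our action window. Four nested subdomains, taken alternately from $X$ and $X'$, give a loop which can be contracted in this way to a constant loop for either domain. One may think of the count as a Lefschetz number, and of the last step as the commutativity of the fixed point index.

\begin{remark}
Several ingredients are borrowed. The use of nested domains to see the boundary from the interior goes back to Cieliebak, Floer, Hofer and Wysocki \cite{cfhw}. Homotopies of the two kinds that we allow are standard in filtered Floer theory; see for example \cite{bps}. Counts of holomorphic tori were related to Lefschetz zeta functions by Ionel and Parker \cite{ip}, and to the Fuller index \cite{fuller} by Savelyev \cite{savelyev}. Lee \cite{lee} counts Floer tori to correct the torsion of the Floer--Novikov complex. Lemma~\ref{lem:sign} is the sign computation familiar from this circle of ideas, cf.\ \cite[Lem.\ 2.7]{ech}. Lemma~\ref{lem:degree}, and the finite dimensional reduction leading to it, are a special case of the Euler class construction of Cieliebak, Mundet i Riera and Salamon \cite{cms}. What appears to be new is the use of tori for a loop of Hamiltonians as a substitute for filtered equivariant homology.
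\end{remark}

\subsection{Outline of the rest of the paper}

Section~\ref{sec:prelim} contains three elementary lemmas. Section~\ref{sec:tori} constructs the cobordism, and Section~\ref{sec:invariance} deduces the theorems. Section~\ref{sec:comparison} matches our definitions with those of \cite{zeta}.


\section{Preliminaries}
\label{sec:prelim}

\subsection{Weights}

Recall that $\gamma$ is {\bf bad\/} if $d(\gamma)$ is even and $\epsilon(\gamma)\neq\epsilon(\overline{\gamma})$, and {\bf good\/} otherwise.

\begin{lemma}
\label{lem:weights}
Let $X$ be nondegenerate.
\begin{description}
\item{(a)} $w(\gamma)=(-1)^{\epsilon(\gamma)}$ if $\gamma$ is good, and $w(\gamma)=0$ if $\gamma$ is bad.
\item{(b)} $X$ is dynamically tame, and \eqref{eqn:zetatame} agrees with \eqref{eqn:zeta}.
\end{description}
\end{lemma}

\begin{proof}
(a) Factor $\det(1-P^e)=\prod_{\eta^e=1}\det(1-\eta P)$. The nonreal $\eta$ come in conjugate pairs, so $\epsilon(\overline{\gamma}^{\,e})$ depends only on the parity of $e$. If $d$ is odd then every $\gcd(j,d)$ is odd, and if $d$ is even then exactly half of them are.

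(b) Tameness holds with $S=\Spec(X)$, and the logarithm of \eqref{eqn:zetatame} is $\sum_\gamma w(\gamma)\log\Psi(t^{\A(\gamma)})$. If $d=ek$, then $\gcd(j,d)=e$ for $\varphi(k)$ values of $j$, where $\varphi$ is Euler's function. Collecting terms according to the orbit $\overline{\gamma}^{\,e}$, this logarithm becomes
\[
\sum_\gamma\frac{(-1)^{\epsilon(\gamma)}}{d(\gamma)}\sum_{k\ge1}\frac{\varphi(k)}{k}\log\Psi(t^{k\A(\gamma)}).
\]
It remains to note that, because $\sum_{k|n}\varphi(k)=n$,
\[
\sum_k\frac{\varphi(k)}{k}\log\Psi(z^k)=\sum_{k,l,m}\frac{\varphi(k)\mu(m)}{kl}z^{klm}=\sum_{n,m}\mu(m)z^{nm}=z.\qedhere
\]
\end{proof}

\subsection{Stokes' theorem with a circle action}

Write $S^1=\R/\Z$.

\begin{lemma}
\label{lem:degree}
Let $S^1$ act smoothly and without fixed points on an oriented manifold with boundary $\mathcal{T}$. Let $E$ be an oriented real representation of $S^1$ with $\dim\mathcal{T}=\dim E+2$. Let $v:\mathcal{T}\to E$ be a smooth equivariant map such that $v^{-1}(0)$ is compact and $0$ is a regular value of $v|_{\partial\mathcal{T}}$. Then
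\[
\sum_{O\subset v^{-1}(0)\cap\partial\mathcal{T}}\frac{\op{sign}(O)}{|\op{Stab}(O)|}=0.
\]
Here the sum is over orbits, and $\op{sign}(O)$ compares the preimage orientation of $O$ with the direction of the action.
\end{lemma}

\begin{proof}
Replace $\mathcal{T}$ by a relatively compact invariant neighborhood of $v^{-1}(0)$. Let $G$ be the vector field generating the action. Choose an invariant $1$-form $\theta$ with $\theta(G)=1$ which is closed near each $O$. (Near $O$, pull back a form on $O$ by an equivariant retraction, and then patch using an invariant partition of unity.) The form $d\theta$ is basic, meaning invariant and annihilated by $\imath_G$.

Split $E$ into trivial lines and complex lines. To a component $y$ of $v$ in a trivial line, assign the form $\beta(y)\,dy$, where $\beta$ is a bump function at $0$ of integral $1$. To a component $y=\varrho e^{2\pi i\psi}$ of weight $m$, assign the usual Thom form
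\[
\beta'(\varrho)\,d\varrho\wedge(d\psi-m\theta)-m\beta(\varrho)\,d\theta,
\]
where now $\beta=-1$ near $0$ and $\beta=0$ outside a slightly larger neighborhood of $0$. These forms are smooth, closed, and basic. Let $\Omega$ be their product, which has compact support if the functions $\beta$ have small enough supports.

The form $d(\theta\wedge\Omega)=d\theta\wedge\Omega$ is basic and has top degree. Since $G$ never vanishes, it is zero. Therefore $\int_{\partial\mathcal{T}}\theta\wedge\Omega=0$. On $\partial\mathcal{T}$ the integrand is supported near the orbits $O$. There $d\theta=0$, so the integrand is $\theta\wedge v^*\Omega_0$, where $\Omega_0$ is a top degree form on $E$ of integral $1$ supported near $0$. Integrating first over the fibers of $v$, which are circles homologous to $O$, we find that $O$ contributes $\int_O\theta=\op{sign}(O)/|\op{Stab}(O)|$, up to one overall sign.
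\end{proof}

\subsection{Signs of Cauchy--Riemann operators}

We use the following standard facts \cite[\S3.1, \S A.2, \S C.1]{ms}. A real linear Cauchy--Riemann operator $D$ on a complex vector bundle $F$ over a torus is Fredholm of index $2c_1(F)$. Its determinant line $\det D$ has a canonical orientation. This orientation is continuous in families, is compatible with direct sums, and is the complex orientation if $D$ is complex linear. If $D$ is invertible then $\det D=\R$, and the orientation amounts to a {\bf sign\/}.

On a flat torus with coordinates $(s,t)$, suppose that $D=\partial_s+A$, where $A$ is symmetric and commutes with $\partial_s$. Integration by parts gives
\begin{equation}
\label{eqn:pythagoras}
\|D\zeta\|^2=\|D^*\zeta\|^2=\|\partial_s\zeta\|^2+\|A\zeta\|^2.
\end{equation}
So the kernel and the cokernel both consist of the $s$-independent solutions of $A\zeta=0$.

\begin{lemma}
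\label{lem:sign}
Suppose that $t$ defines a fibration of the torus over $\R/p\Z$ with connected fibers. Let $(F,J)$ be a Hermitian bundle over $\R/p\Z$. Let $\nabla$ be a symplectic connection on $F$ whose holonomy $P$ satisfies $\det(1-P)\neq0$. Then $D=\partial_s+J\nabla_t$, acting on the pullback of $F$ to the torus, is invertible, and its sign is that of $\det(1-P)$.
\end{lemma}

\begin{proof}
Join $\nabla$ by a straight line of symplectic connections $\nabla^\sigma$ to a unitary connection whose holonomy does not have the eigenvalue $1$. Each $J\nabla^\sigma_t$ is symmetric. The operator $D^\sigma$ preserves the space of $s$-independent sections and its orthogonal complement, and by \eqref{eqn:pythagoras} it is invertible on the latter. On the former it is the operator $J\nabla^\sigma_t$ over $\R/p\Z$. Solving the ODE on $[0,p]$ with a given initial value reduces this operator, continuously in $\sigma$, to the endomorphism $1-P^\sigma$ of one fiber.

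Thus $D^\sigma$ and $1-P^\sigma$ are invertible for the same $\sigma$, and their determinant line bundles are isomorphic compatibly with the trivializations at those $\sigma$. Hence the product of the signs of $D^\sigma$ and $\det(1-P^\sigma)$ is the same at the two ends of the line. At the unitary end both operators are complex linear, so both signs are positive.
\end{proof}


\section{Counting tori}
\label{sec:tori}

Fix a Liouville domain $(X,\lambda)$ with interior $U$, a compact set $K=\{r\le r_0\}$ with $0<r_0<1$, and numbers $0<a<b$. A {\bf Hamiltonian\/} will be a smooth function $H:U\to\R$ supported in $K$. Its vector field $V_H$ and the action of a loop $x:S^1\to U$ are given by
\[
\omega(V_H,\cdot)=dH,\qquad \A_H(x)=\int_{S^1}x^*\lambda+\int_{S^1}H(x(t))\,dt.
\]
We say that $H$ is {\bf gapped\/} if no $1$-periodic orbit of $V_H$ has action $a$ or $b$, and no constant orbit has action in $[a,b]$.

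\subsection{Radial Hamiltonians}

Fix $c\in(0,1)$ and a smooth function $h$ with $h=2b$ on $[0,c]$ and $h=0$ on $[1,\infty)$, such that for some $r_*$ we have $h''<0$ on $(c,r_*)$ and $h''>0$ on $(r_*,1)$.

Let $W\subset\op{int}(K)$ be a nondegenerate Liouville domain with respect to a form which differs from $\lambda$ by an exact form. Let $r_W$ be its radial coordinate. Define $H_W=h(r_W)$, extended by zero outside $W$, and call $\{c\le r_W\le1\}$ the {\bf shell\/} of $W$. We say that $W$ is {\bf adapted\/} if $\Spec(W)$ misses $(0,a/c]$ and $[b,b/c]$.

\begin{lemma}
\label{lem:radial}
If $W$ is adapted, then $H_W$ is gapped. Its $1$-periodic orbits with action in $(a,b)$ lie where $h''>0$. Up to time shift, they correspond bijectively to the Reeb orbits on $\partial W$ of period less than $b$.
\end{lemma}

\begin{proof}
We may compute actions using the Liouville form of $W$. The constant orbits have action $0$ or $2b$. Since $V_{H_W}=-h'(r_W)R$, a nonconstant orbit at level $r$ traverses a Reeb orbit of period $T=-h'(r)$, and has action $h(r)-rh'(r)$. This function of $r$ has derivative $-rh''$, so it exceeds $2b$ on $(c,r_*]$. On $(r_*,1)$, convexity gives $0\le h(r)\le(1-r)T$, so the action lies in $[cT,T]$. Since $W$ is adapted, the action is in $(a,b)$ if $T<b$, and is greater than $b$ otherwise. Finally, $-h'$ maps $(r_*,1)$ bijectively onto an interval containing $(0,2b)$.
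\end{proof}

\begin{definition}
\label{def:admissible}
An {\bf admissible homotopy\/} is a smooth family of Hamiltonians $H^\sigma_z$, for $(\sigma,z)\in[0,1]\times S^1$, for which there is a closed set $Z\subset[0,1]\times S^1$ meeting every circle $\{\sigma\}\times S^1$ such that:
\begin{itemize}
\item $H^\sigma_z$ is gapped for $(\sigma,z)\in Z$.
\item $\partial_zH^\sigma_z\ge0$ for $(\sigma,z)\notin Z$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{prop:cobordism}
Let $W$ and $W'$ be adapted, with disjoint shells. If there is an admissible homotopy with $H^0_z\equiv H_W$ and $H^1_z\equiv H_{W'}$, then $N(W,b)=N(W',b)$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Compactness}

Choose an $\omega$-compatible almost complex structure $J$ on $U$ which is cylindrical on $U\setminus K$ and on the two shells, each in its own radial coordinate. This means that $J$ is invariant under the Liouville flow, preserves $\xi$, and sends $r\partial_r$ to $R$. For $\ell>0$ and $\tau\in S^1$, consider the torus
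\[
\Sigma_\tau=(\R\times S^1)\big/\big((s+\ell,t)\sim(s,t+\tau)\big).
\]
For $\sigma\in[0,1]$ and $u:\Sigma_\tau\to U$, define
\[
\mathcal{F}(\sigma,\tau,u)=\partial_su+J\big(\partial_tu-V_{H^\sigma_{s/\ell}}(u)\big),\qquad
f(s)=\A_{H^\sigma_{s/\ell}}(u(s,\cdot)).
\]
The function $f$ is $\ell$-periodic. If $\mathcal{F}=0$, then
\begin{equation}
\label{eqn:derivative}
f'(s)=\int_{S^1}\big|\partial_tu-V_{H^\sigma_{s/\ell}}(u)\big|^2dt+\frac1\ell\int_{S^1}(\partial_zH^\sigma_{s/\ell})(u)\,dt,
\end{equation}
and the first integrand is also equal to $|\partial_su|^2$.

Let $\mathcal{M}$ be the space of triples $(\sigma,\tau,u)$ with $\mathcal{F}=0$, with $a<f<b$ everywhere, and with $c_1(u^*TU)=0$. The circle acts on $\mathcal{M}$ by translation in $t$.

\begin{lemma}
\label{lem:compact}
If $\ell$ is sufficiently large, then $\mathcal{M}$ is compact in the $C^\infty$ topology, and the circle action has no fixed points.
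\end{lemma}

\begin{proof}
Consider any solution of $\mathcal{F}=0$ with $a\le f\le b$.

{\em Step 1.\/} We show that $u$ maps into $K$. Outside $K$ the map $u$ is $J$-holomorphic and $\lambda\circ J=dr$, so $\Delta(r\circ u)=|\partial_su|^2$. If $u$ left $K$, the strong maximum principle would make $r\circ u$ constant. Then $u$ would be constant, with $f=0<a$.

{\em Step 2.\/} We show that $a<f<b$, and that $u$ is not independent of $t$.

There is a $\kappa>0$ with the following property. Let $H=H^\sigma_z$ with $(\sigma,z)\in Z$. Let $x$ be a loop in $K$ which either has action within $\kappa$ of $\{a,b\}$, or is constant with action in $[a,b]$. Then
\[
\|\dot x-V_H(x)\|^2_{L^2}\ge\kappa.
\]
Indeed, a sequence of counterexamples with $\kappa\to0$ would be bounded in $W^{1,2}$. A subsequence would converge uniformly, and hence in $W^{1,2}$, to a $1$-periodic orbit of some $H^\sigma_z$ with $(\sigma,z)\in Z$. This orbit would show that $H^\sigma_z$ is not gapped.

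Take $\ell>\max|\partial_zH|/\kappa$. By \eqref{eqn:derivative}, we have $f'(s)\ge0$ when $(\sigma,s/\ell)\notin Z$. When $(\sigma,s/\ell)\in Z$, we have $f'(s)>0$ provided that $f(s)$ is within $\kappa$ of $\{a,b\}$ or $u(s,\cdot)$ is constant.

If $u$ is independent of $t$, it follows that $f'\ge0$ everywhere, so the periodic function $f$ is constant. If $f$ attains the value $b$, then $f$ cannot subsequently decrease, so again $f$ is constant. The same holds for the value $a$, by reversing time. In all three cases we have a contradiction, since $Z$ meets $\{\sigma\}\times S^1$ and $f'>0$ there.

{\em Step 3.\/} Integrating \eqref{eqn:derivative} over a period gives $\int_{\Sigma_\tau}|\partial_su|^2\le\max|\partial_zH|$. So a sequence in $\mathcal{M}$ has bounded energy and stays in $K$. If its first derivatives were unbounded, rescaling and removal of singularities would produce a nonconstant $J$-holomorphic sphere, which is impossible as $\omega$ is exact. With bounded first derivatives, elliptic estimates give a $C^\infty$-convergent subsequence. (For these standard facts see \cite[Ch.\ 4 and App.\ B]{ms}.) The limit has $a\le f\le b$, so it belongs to $\mathcal{M}$ by Step 2.
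\end{proof}

\subsection{The cobordism}

\begin{proof}[Proof of Proposition~\ref{prop:cobordism}.]
Fix $\ell$ as in Lemma~\ref{lem:compact}. We proceed in three steps.

{\em Step 1.\/} We exhibit $\mathcal{M}$ as the zero set of a map as in Lemma~\ref{lem:degree}.

To put $\mathcal{F}$ on a fixed domain, lift $\tau$ locally to $\R$ and substitute $\widetilde u(s,t)=u(s,t-\tau s/\ell)$. Then $\widetilde u$ is defined on $\Sigma_0$, and $\mathcal{F}$ becomes
\begin{equation}
\label{eqn:untwisted}
\partial_s\widetilde u+\frac\tau\ell\,\partial_t\widetilde u+J\big(\partial_t\widetilde u-V_{H^\sigma_{s/\ell}}(\widetilde u)\big).
\end{equation}
This is a smooth function of $(\sigma,\tau,\widetilde u)$ in the usual Sobolev completions. A change of lift acts by a fixed diffeomorphism of $\Sigma_0$.

Embed $U$ in some $\R^m$, and let $\Pi_y:\R^m\to T_yU$ be the orthogonal projection. Consider the functions $\chi(s)\cos(2\pi kt)$ and $\chi(s)\sin(2\pi kt)$, where $\chi:(0,\ell)\to\R^m$ is smooth with compact support and $k\in\Z$. These define smooth functions on every $\Sigma_\tau$, and their span is dense in $L^2$. Let $D$ be the linearization of $\mathcal{F}$ in $u$. Surjectivity is an open condition and $\mathcal{M}$ is compact, so finitely many such pairs of functions span a representation $E$ of $S^1$ such that $\Pi_uE$ surjects onto $\op{Coker}(D)$ at every point of $\mathcal{M}$.

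Let $\mathcal{T}$ be the set of $(\sigma,\tau,u,v)$ with $v\in E$ which solve
\begin{equation}
\label{eqn:thickened}
\mathcal{F}(\sigma,\tau,u)=\Pi_uv
\end{equation}
and satisfy the following open conditions: $a<f<b$; $c_1(u^*TU)=0$; $u$ is not independent of $t$; and the linearization of \eqref{eqn:thickened} in $(u,v)$ is surjective. The linearization in $u$ alone is a Cauchy--Riemann operator of index $0$, which we again call $D$. By the implicit function theorem, $\mathcal{T}$ is a manifold with boundary, of dimension $\dim E+2$, which submerses onto the cylinder $[0,1]\times S^1$ of pairs $(\sigma,\tau)$. The top exterior power of the tangent space to a fiber is $\det D\otimes\det E$, so an orientation of $E$ orients $\mathcal{T}$.

By elliptic regularity, all sufficiently high Sobolev completions give the same smooth manifold $\mathcal{T}$. Hence translation in $t$ is a smooth action on $\mathcal{T}$, and it has no fixed points. The map $v:\mathcal{T}\to E$ is equivariant, and $v^{-1}(0)=\mathcal{M}$ by Lemma~\ref{lem:compact}.

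{\em Step 2.\/} We find the zeros of $v$ on $\partial\mathcal{T}$.

Take $\sigma=0$; the case $\sigma=1$ is the same with $W'$ in place of $W$. Now $\partial_zH=0$, so integrating \eqref{eqn:derivative} gives $\partial_su=0$. Thus the zeros are the maps $u(s,t)=x(t)$, where $x$ is one of the orbits in Lemma~\ref{lem:radial} and $x(t+\tau)=x(t)$. (These have $c_1=0$, because they factor through a circle.) If $x$ corresponds to the Reeb orbit $\gamma=\overline{\gamma}^{\,d}$, then $\tau=j/d$ for some $j\in\{1,\ldots,d\}$. So each pair $(\gamma,j)$ with $\A(\gamma)<b$ gives one circle $O_{\gamma,j}$ of zeros, with stabilizer $\Z/d$.

{\em Step 3.\/} We show that these zeros are regular and compute their signs.

At $u(s,t)=x(t)$ we have $D=\partial_s+J\nabla_t$, where $\nabla$ is the symplectic connection on $x^*TU$ whose parallel transport is the linearized flow of $-h'(r)R$. Both $J$ and $\nabla$ preserve the splitting $x^*TU=\C\oplus\xi$, in which $1=r\partial_r$ and $i=R$. The time $t$ linearized flow fixes $i$ and sends $1$ to $1+t\delta i$, where $\delta=-rh''(r)<0$. Therefore
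\[
D=D_\C\oplus D_\xi,\qquad D_\C=\partial_s+i\partial_t+\delta\op{Re}.
\]

Put $e=\gcd(j,d)$. The coordinate $t$ fibers $\Sigma_{j/d}$ over $\R/(e/d)\Z$ with connected fibers. On this circle $x$ traverses $\overline{\gamma}^{\,e}$. By Lemma~\ref{lem:sign}, the operator $D_\xi$ is invertible with sign $(-1)^{\epsilon(\overline{\gamma}^{\,e})}$.

By \eqref{eqn:pythagoras}, the kernel and the cokernel of $D_\C$ are both spanned by the constant $i$. This is true for all $(\delta,\tau)$ in the connected set $(-\infty,0)\times S^1$. So the sign of $i\otimes i^*\in\det D_\C$, relative to the canonical orientation, does not depend on $\delta$ or $\tau$.

The generator of the circle action is $\dot x$, and by \eqref{eqn:untwisted} the derivative of $\mathcal{F}$ in $\tau$ is $\dot x/\ell$. Both are positive multiples of $i$. Hence the linearization of $\mathcal{F}$ in $(\tau,u)$ is surjective, which means that $0$ is a regular value of $v|_{\partial\mathcal{T}}$. Moreover, up to a fixed sign, $\op{sign}(O_{\gamma,j})$ is the sign of $i\otimes i^*\in\det D=\det D_\C\otimes\det D_\xi$. We conclude that
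\[
\op{sign}(O_{\gamma,j})=\pm(-1)^{\epsilon(\overline{\gamma}^{\,\gcd(j,d)})},
\]
where $\pm$ is one sign for all the circles at $\sigma=0$ and, because of the boundary orientation, the opposite sign for all the circles at $\sigma=1$.

By \eqref{eqn:weight}, the $d$ circles belonging to $\gamma$ contribute $\pm w(\gamma)$ to the sum in Lemma~\ref{lem:degree}. That lemma therefore says that $N(W,b)-N(W',b)=0$.
\end{proof}


\section{Invariance of the zeta function}
\label{sec:invariance}

\begin{proof}[Proof of Theorem~\ref{thm:count}.]
Use $\phi$ to identify the two interiors with a single manifold $U$, on which $\lambda'-\lambda$ is exact.

{\em Step 1.\/} We choose four nested domains.

Take $c_0<1$ such that $[T,T/c_0^2]$ misses both spectra. For constants $y<1$, the domains $X_y$ exhaust $U$, and so do the domains $X'_y$. So there are $c_1,\ldots,c_4\in[c_0,1)$ such that each of $X_{c_1},X'_{c_2},X_{c_3},X'_{c_4}$ lies in the interior of the next. For $g,g'$ close to $1$, the same is true of
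\[
W_1=X_{c_1g},\qquad W_2=X'_{c_2g'},\qquad W_3=X_{c_3g},\qquad W_4=X'_{c_4g'},
\]
and $[T,T/c_0^2]$ misses $\Spec(X_g)$ and $\Spec(X'_{g'})$. Fix such $g,g'$ with $X_g$ and $X'_{g'}$ nondegenerate. Passing from $X_g$ to $X_{yg}$ multiplies all periods by $y$. Thus for $y\in[c_0,1]$, the spectra of $X_{yg}$ and $X'_{yg'}$ miss $[T,T/c_0]$, and
\[
N(W_1,T)=N(X_g,T),\qquad N(W_2,T)=N(X'_{g'},T).
\]

We now apply \S\ref{sec:tori} with $b=T$ and with $K$ containing $W_4$ in its interior. Take $c\in[c_0,1)$ so close to $1$ that $W_i\subset\{r_{W_{i+1}}<c\}$ for $i=1,2,3$. Then the shells are disjoint, and the Hamiltonians $H_i=H_{W_i}$ satisfy
\[
H_1\le H_2\le H_3\le H_4.
\]
Take $a>0$ so small that $X_{yg}$ for $y\in[c_1,c_3]$, and $X'_{yg'}$ for $y\in[c_2,c_4]$, are all adapted. By Lemma~\ref{lem:radial}, these two families of domains give paths of gapped Hamiltonians, $p$ from $H_1$ to $H_3$ and $q$ from $H_2$ to $H_4$. Both paths are increasing, by which we mean pointwise nondecreasing.

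{\em Step 2.\/} We construct an admissible homotopy between the constant loops $H_1$ and $H_2$.

Let $e_i$ be the straight path from $H_i$ to $H_{i+1}$, which is also increasing. Parametrize all paths to be constant near their ends, read concatenations from left to right, and let a bar denote reversal. Consider the loop
\[
\Gamma=e_1\,e_2\,e_3\,\overline q\,e_2\,\overline p,
\]
which visits $H_1,H_2,H_3,H_4,H_2,H_3$ in turn. We use two moves.
\begin{description}
\item{(A)} On an arc where the loop is increasing, interpolate linearly to another increasing path with the same ends.
\item{(B)} Shrink an arc of the form $q\overline q$, $p\overline p$, or $\overline pp$ to a constant path.
\end{description}
Each move below is an admissible homotopy: take $Z$ to be $[0,1]$ times the union of the closed arcs occupied by $\overline p$ and $\overline q$, together with the arc being shrunk in case (B). Omitting constant arcs, and reading words cyclically, we have
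\begin{align*}
\Gamma&\overset{A}{\sim}e_1\,q\,\overline q\,e_2\,\overline p\overset{B}{\sim}e_1\,e_2\,\overline p\overset{A}{\sim}p\,\overline p\overset{B}{\sim}H_1,\\
\Gamma&\overset{A}{\sim}p\,e_3\,\overline q\,e_2\,\overline p\overset{B}{\sim}e_2\,e_3\,\overline q\overset{A}{\sim}q\,\overline q\overset{B}{\sim}H_2.
\end{align*}
Admissible homotopies can be reversed in $\sigma$ and concatenated. So Proposition~\ref{prop:cobordism} applies and gives $N(W_1,T)=N(W_2,T)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:nondegenerate} and \ref{thm:tame}.]
By Theorem~\ref{thm:count}, the functions $N(X,\cdot)$ and $N(X',\cdot)$ agree outside a set of measure zero. If both domains are dynamically tame, these functions therefore have the same jumps, and \eqref{eqn:zetatame} gives $\zeta(X)=\zeta(X')$. This is Theorem~\ref{thm:tame}. By Lemma~\ref{lem:weights}(b), it contains Theorem~\ref{thm:nondegenerate}.
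\end{proof}


\section{Comparison with the homological definition}
\label{sec:comparison}

Nothing above depends on this section, whose purpose is to identify Definition~\ref{def:tame} with the definition in \cite{zeta}. The latter is built from the finite dimensional $\Z/2$-graded $\Q$-vector spaces $CH^L(W)$, the filtered positive $S^1$-equivariant symplectic homology of nondegenerate Liouville domains $W$. These have the following properties, which come from \cite[Thm.\ 4.12]{gutt}, \cite[Props.\ 3.1 and 3.3]{gh}, and \cite[Lem.\ 2.1]{gu}, in the conventions of \cite[\S3]{zeta}.
\begin{description}
\item{(i)} The Euler characteristic of $CH^L(W)$ is the sum of $(-1)^{\epsilon(\gamma)}$ over the good orbits with $\A(\gamma)\le e^L$.
\item{(ii)} An exact embedding of $W$ in the interior of $W'$ induces a map $CH^L(W')\to CH^L(W)$, compatibly with composition.
\item{(iii)} For a constant $c<1$, the map $CH^L(W)\to CH^L(W_c)$ is an isomorphism if $\Spec(W)$ misses $(e^L,e^L/c]$.
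\end{description}
For $e^L\notin\Spec(X)$, Hutchings defines $\chi^L(X)$ to be the Euler characteristic of $\varprojlim CH^L(W)$, where the limit is over exact embeddings of nondegenerate $W$ in $\op{int}(X)$. Replacing $N(X,e^L)$ by $\chi^L(X)$ in Definition~\ref{def:tame} gives his notions of tameness and zeta function \cite[Defs.\ 6.9 and 6.12]{zeta}. The following evaluation of the limit is essentially the one in \cite[\S6.1]{zeta}.

\begin{proposition}
\label{prop:comparison}
If $T=e^L\notin\Spec(X)$, then $\chi^L(X)=N(X,T)$.
\end{proposition}

\begin{proof}
Take $c<1$ such that $[T,T/c]$ misses $\Spec(X)$. Choose functions $c<g_1<g_2<\cdots<1$ converging to $1$ in $C^\infty$, such that each $X_{g_k}$ is nondegenerate and its spectrum misses $[T,T/c]$. Inclusions induce maps
\[
CH^L(X_{g_{k+1}})\longrightarrow CH^L(X_{g_k})\longrightarrow CH^L(X_{cg_{k+1}})\longrightarrow CH^L(X_{cg_k}).
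\]
By (ii) and (iii), both compositions of two consecutive maps are isomorphisms. So the middle map is bijective, and hence so is the first. The domains $X_{g_k}$ exhaust $\op{int}(X)$, so the inverse limit is isomorphic to each $CH^L(X_{g_k})$. By (i) and Lemma~\ref{lem:weights}(a), its Euler characteristic is $N(X_{g_k},T)$, which equals $N(X,T)$ for large $k$.
\end{proof}


\end{document}
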